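\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{ass}{Standing Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\atheta}{\mathfrak{a}_\theta}
\newcommand{\Htwist}{\mathcal{H}^{\mathrm{Twist}}(\widehat{\lambda};\mathfrak{a}_\theta)}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\len}[1]{\lvert #1 \rvert_G}
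\newcommand{\dG}{\mathrm{d}_G}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tl}{\tilde{\lambda}}

\begin{document}

\title{A short construction of cataclysms for Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pfeil's theorem that a $\theta$-Anosov representation of a surface group into a semisimple Lie group admits cataclysm deformations along any geodesic lamination.
The growth of a transverse cycle is controlled by a chain of orbit points zigzagging along a leaf, and the relations between the shearing maps follow from one telescoping identity.
The proof needs no train tracks, slithering maps or approximating laminations, and it gives an explicit domain for the deformation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

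Let $S$ be a closed connected oriented hyperbolic surface and $\Gamma = \pi_1(S)$.
Cutting $S$ along a geodesic lamination and sliding the pieces to the left or to the right produces new hyperbolic structures.
These deformations are Thurston's \emph{cataclysms} \cite{Thu86}, and Bonahon described them by transverse cycles and infinite products of isometries \cite{Bon96}.

The same products make sense for the \emph{Anosov representations} of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}.
Dreyer used them for Borel Anosov representations into $\mathrm{PSL}(n,\mathbb{R})$ and maximal laminations \cite{Dre13}.
Pfeil then treated all laminations and all $\theta$-Anosov representations \cite{Pfe22}.
Here the target $G$ is a connected non-compact semisimple real Lie group with finite center, and $\theta$ is a set of simple roots preserved by the opposition involution.
Related products appear in the work of Bonahon--Dreyer on Hitchin representations \cite{BD17}, and in the theory of H\"older extendable maps that Maloni--Martone--Mazzoli--Zhang developed for maximal laminations and $\mathrm{PGL}(d,\mathbb{C})$ \cite{MMMZ}.
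Recently, Jung presented the construction for complex groups and proved a convergence theorem for cataclysms along measured laminations \cite{Jun26}.
The purpose of this paper is to give a simpler proof of Pfeil's main theorem.

To state it, let $\lambda$ be a geodesic lamination on $S$, and call the components of $\tS \setminus \tl$ \emph{plaques}.
A \emph{transverse twisted cycle} $\eps \in \Htwist$ gives a vector $\eps(P,Q)$ in the abelian subalgebra $\atheta$ for every two plaques $P,Q$.
The boundary map of a $\theta$-Anosov representation gives a \emph{stretching map} $T_g^H \in G$ for every oriented geodesic $g$ and every $H \in \atheta$.
If $\cC$ is a finite set of plaques separating $P$ from $Q$, put
\begin{equation}
\label{eq::product}
\varphi^\eps_{\cC} = \Big( \prod_{R \in \cC} T^{\eps(P,R)}_{g_R^0} \, T^{-\eps(P,R)}_{g_R^1} \Big) \, T^{\eps(P,Q)}_{g_Q^0}.
\end{equation}
The factors are ordered from $P$ to $Q$, and $g_R^0$ and $g_R^1$ are the sides of $R$ facing $P$ and $Q$.
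The \emph{shearing map} $\varphi^\eps_{PQ}$ is the limit of $\varphi^\eps_\cC$ as $\cC$ exhausts the plaques separating $P$ from $Q$.

\begin{introtheorem}[Theorem \ref{thm::main}; {\cite[Theorem 5.6]{Pfe22}}]
\label{thm::intro}
Let $\rho \colon \Gamma \to G$ be $\theta$-Anosov and let $\lambda$ be any geodesic lamination.
There is a neighborhood $\mathcal{V}_\rho$ of $0$ in $\Htwist$ on which all shearing maps exist, and such that for each plaque $P$ the formula
\[
\Lambda_P^\eps \rho(\gamma) = \varphi^\eps_{P (\gamma P)} \, \rho(\gamma)
\]
defines a continuous map $\Lambda_P \colon \mathcal{V}_\rho \to \Hom(\Gamma,G)$ with $\Lambda_P^0\rho = \rho$.
Changing $P$ conjugates $\Lambda_P^\eps\rho$.
For $\eps$ in a possibly smaller neighborhood of $0$, the representation $\Lambda_P^\eps \rho$ is $\theta$-Anosov.
\end{introtheorem}

We obtain $\mathcal{V}_\rho = \{\norm{\eps} < \nu\}$, where $\nu$ is a H\"older exponent of the boundary map and $\norm{\cdot}$ is an explicit seminorm independent of $\rho$.
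The proof rests on two observations.

The first gives convergence.
Choose points of one $\Gamma$-orbit alternately to the left and to the right of a side of a plaque $R$, at bounded distance from it.
Then $R$ lies between any two consecutive points, so the value of $\eps$ from the current point to $R$ changes in norm by at most $\norm{\eps}$ at each step.
The same points also count the plaques (Proposition \ref{prop::zigzag}).
This replaces the estimates on the divergence radius and on transverse cycles that \cite{Pfe22} quotes from \cite[Lemma 5.3]{BD17} and \cite[Lemma 6]{Bon96}.
The growth rate is the same for all pairs of plaques, so no further argument is needed to make $\mathcal{V}_\rho$ uniform.

The second gives the algebra.
Once \eqref{eq::product} is written symmetrically in $P$ and $Q$, its limit does not change if a constant is added to the function $R \mapsto \eps(P,R)$ (Proposition \ref{prop::shift}).
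Inversion and composition of shearing maps are both special cases of this.
In \cite[Proposition 5.3]{Pfe22} they are obtained by approximating the lamination with auxiliary geodesics and triangles and comparing two limits.

Finally, nearby stretching maps are compared in \cite{Pfe22} through slithering maps, which are themselves infinite products.
We use local sections of a fiber bundle instead (Lemma \ref{lem::stretch}).

\begin{remark}
Apart from basic Lie theory and plane hyperbolic geometry, we quote four standard facts, labeled (A1), (A2), (L1) and (L2) below.
The definitions and the statement are Pfeil's.
The estimates in Proposition \ref{prop::zigzag} are, in a different normalization, Bonahon's, and the way of controlling an infinite product in Lemma \ref{lem::delete} goes back to \cite{EM87,Bon96}.
Summing over the gaps of a transverse arc, as in Proposition \ref{prop::shift}, is in the spirit of Bonahon's Gap Lemma \cite{Bon97}.
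We have not seen the two observations above used elsewhere.
The results of \cite{Pfe22} on boundary maps, additivity and injectivity are not reproved here.
\end{remark}

\section{Preliminaries}

\subsection{Semisimple Lie groups}

Let $G$ be as in the introduction, with Cartan subspace $\mathfrak{a}$, restricted roots $\Sigma$, simple roots $\Delta$ and opposition involution $\iota$.

\begin{ass}
The subset $\theta \subset \Delta$ satisfies $\iota(\theta) = \theta$.
\end{ass}

Put $\atheta = \bigcap_{\alpha \in \Delta \setminus \theta} \ker \alpha$, and let $P_\theta^\pm$ be the standard opposite parabolic subgroups.
Their intersection $L_\theta$ is the centralizer of $\atheta$.
A representative $w \in G$ of the longest element of the Weyl group acts on $\mathfrak{a}$ by $-\iota$ and exchanges $P_\theta^+$ and $P_\theta^-$.
Hence both are points of the flag manifold $\mathcal{F}_\theta = G/P_\theta^+$.
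The \emph{transverse} pairs of flags form the open orbit $G \cdot (P_\theta^+,P_\theta^-) \cong G/L_\theta$.

On $\mathfrak{a}$ we use the $\iota$-invariant norm $|H| = \max_{\alpha \in \Sigma} |\alpha(H)|$.
Choose an inner product on $\mathfrak{g}$ making the root space decomposition orthogonal.
It defines a left-invariant Riemannian distance $\dG$, whose closed balls are compact.
Write $\len{x} = \dG(\Id,x)$.
Then $\len{x^{-1}} = \len{x}$ and $\len{xy} \le \len{x} + \len{y}$.
In left-invariant frames, conjugation by $x$ has differential $\Ad_x$ at every point, so
\begin{equation}
\label{eq::conj}
\len{xyx^{-1}} \le \norm{\Ad_x} \, \len{y}, \qquad \text{and} \qquad \norm{\Ad_{\exp H}} \le e^{|H|} \quad \text{for } H \in \mathfrak{a}.
\end{equation}

\begin{lemma}
\label{lem::delete}
For every $A>0$ there is $B>0$ with the following property.
If $\sum_{i=1}^m \len{x_i} \le A$, then deleting the factors with index in a set $I$ moves the product $x_1 \cdots x_m$ by at most $B \sum_{i \in I} \len{x_i}$.
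\end{lemma}

\begin{proof}
Let $B$ bound $\norm{\Ad_v}$ on the ball $\len{v} \le A$, which contains all subproducts and their inverses.
Delete the factors one at a time, using $\dG(uv,uxv) = \len{v^{-1}xv} \le B \len{x}$.
\end{proof}

\subsection{Anosov representations}

See \cite{GW12,GGKW17} for the definition of $\theta$-Anosov representations.
We need only the following properties.

\begin{itemize}
\item[(A1)] A $\theta$-Anosov representation $\rho$ has a $\rho$-equivariant \emph{boundary map} $\zeta \colon \partial_\infty \tS \to \mathcal{F}_\theta$, which sends distinct points to transverse flags and is H\"older continuous \cite[Theorem 6.1]{BCLS15}.
\item[(A2)] The $\theta$-Anosov representations form an open, conjugation-invariant subset of $\Hom(\Gamma,G)$ \cite[Theorem 5.13]{GW12}.
\end{itemize}

\begin{ass}
We fix a $\theta$-Anosov representation $\rho$.
We also fix a H\"older exponent $\nu \in (0,1]$ of $\zeta$, with respect to Riemannian metrics on the circle $\partial_\infty \tS$ and on $\mathcal{F}_\theta$.
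\end{ass}

\subsection{Geodesic laminations}

A \emph{geodesic lamination} $\lambda$ is a closed subset of $S$ made of disjoint complete simple geodesics, its \emph{leaves}.
We use two classical facts; see \cite[Chapter 4]{CB88} and \cite[Chapter I.4]{CEG87}.

\begin{itemize}
\item[(L1)] The set $\lambda$ has zero area.
\item[(L2)] The metric completion of $S \setminus \lambda$ is a hyperbolic surface with geodesic boundary, and is the union of a compact set and finitely many \emph{spikes}. A spike is a copy of a region $\{0 \le \operatorname{Re} z \le c,\ \operatorname{Im} z \ge 1\}$ of the upper half-plane, with both vertical sides in the boundary.
\end{itemize}

Let $\tl$ be the preimage of $\lambda$ in the universal cover $\tS$.
A plaque is an open convex set bounded by leaves of $\tl$, its \emph{sides}.
We say that a plaque $R$ lies \emph{between} the plaques $P$ and $Q$ if a geodesic segment from $P$ to $Q$ meets $R$; this includes $R=P$ and $R=Q$.
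Equivalently, no leaf separates $R$ from both $P$ and $Q$, so the choice of segment is irrelevant.
A segment that crosses a side of $R$ meets $R$.
Therefore
\begin{equation}
\label{eq::between}
\text{if a side of $R$ separates $P$ from $Q$, then $R$ lies between $P$ and $Q$.}
\end{equation}

The next lemma is the familiar fact that the plaques are arranged like a tree.

\begin{lemma}
\label{lem::median}
For any plaques $P,Q,R$ there is a plaque $M$ lying between each two of them.
\end{lemma}

\begin{proof}
Let $k$ be a geodesic segment from $P$ to $Q$.
A leaf meeting $k$ either separates $P$ from both $Q$ and $R$, or separates $Q$ from both $P$ and $R$.
Both conditions are open, so they split $k \cap \tl$ into two disjoint compact sets.
As leaves do not cross, the first set precedes the second along $k$.
Choose a point of $k \setminus \tl$ after the first set and before the second, and let $M$ be its plaque.
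A leaf separating $M$ from $P$ is of the first kind, so it does not separate $M$ from $R$.
Thus $M$ lies between $P$ and $R$, and symmetrically between $Q$ and $R$.
\end{proof}

\begin{nota}
\label{nota::k}
Let $P \ne Q$ be plaques and let $k$ be a geodesic segment from $P$ to $Q$.
The leaves meeting $k$ form a compact set of geodesics transverse to $k$.
We orient them to the left as seen from $P$.
The set $\cC_{PQ}$ consists of the plaques other than $P$ and $Q$ that meet $k$, ordered from $P$ to $Q$.
The segment enters a plaque $R \neq P$ through the side $g_R^0$ and leaves a plaque $R \neq Q$ through the side $g_R^1$.
These data do not depend on $k$.
We write $\ell_R$ for the length of $k \cap R$.
The letter $C$ denotes constants that may depend on $k$ and on the fixed data, and may change from line to line.
\end{nota}

\section{Stretching maps}

\begin{defi}
Let $g$ be an oriented geodesic in $\tS$ from $g^-$ to $g^+$.
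Choose $m_g \in G$ taking $(P_\theta^+,P_\theta^-)$ to $(\zeta(g^+),\zeta(g^-))$.
For $H \in \atheta$, the \emph{stretching map} is $T_g^H = m_g \exp(H) m_g^{-1}$.
\end{defi}

The choice of $m_g$ does not matter, because $L_\theta$ centralizes $\atheta$.
For the reversed geodesic $\overline{g}$ we may take $m_g w$, and for $\gamma g$ we may take $\rho(\gamma) m_g$.
Hence
\begin{equation}
\label{eq::T}
T_g^{H+H'} = T_g^H T_g^{H'}, \qquad T_{\overline{g}}^H = T_g^{-\iota(H)}, \qquad T_{\gamma g}^H = \rho(\gamma) T_g^H \rho(\gamma)^{-1}.
\end{equation}

\begin{lemma}
\label{lem::stretch}
Let $k$ be as in Notation \ref{nota::k}.
There is $C$ such that, for all leaves $g,h$ crossing $k$ at points a distance $s$ apart and all $H \in \atheta$,
\[
\len{T_g^H T_h^{-H}} \le C e^{|H|} s^\nu .
\]
\end{lemma}

\begin{proof}
Place $k$ on the imaginary axis of the upper half-plane.
A leaf meeting $k$ has endpoints $-u<0<v$, with $u,v$ in a fixed compact subset of $(0,\infty)$, and it meets $k$ at height $\sqrt{uv}$.
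Two such leaves are nested, say $u \le u'$ and $v \le v'$, so
\[
2s = \log(u'/u) + \log(v'/v)
\]
with both terms non-negative.
Thus corresponding endpoints of $g$ and $h$ are at most $Cs$ apart.
By (A1), their pairs of flags lie in a fixed compact subset of $G/L_\theta$ and are at most $Cs^\nu$ apart.

Cover this compact set by finitely many smooth local sections of $G \to G/L_\theta$.
Using the same section for $g$ and $h$ when $s$ is small, we can choose $m_g$ and $m_h$ in a fixed compact set so that $x = m_g^{-1} m_h$ satisfies $\len{x} \le Cs^\nu$.
Now
\[
T_g^H T_h^{-H} = m_g \big( \exp(H)\, x \exp(-H) \big) \, x^{-1} m_g^{-1},
\]
and \eqref{eq::conj} gives the estimate.
\end{proof}

\section{Transverse twisted cycles}

An $\atheta$-valued \emph{transverse twisted cycle} assigns a vector in $\atheta$ to each oriented arc transverse to $\lambda$, or equivalently to each unoriented arc transverse to the orientation cover $\widehat{\lambda}$.
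The assignment is finitely additive and invariant under homotopies respecting $\lambda$, and reversing an arc changes the value by $\iota$.
These cycles form the finite-dimensional vector space $\Htwist$.
Let $\eps(P,Q)$ be the value of $\eps$ on the projection of a geodesic segment from $P$ to $Q$.
It depends linearly on $\eps$, and the definition gives
\begin{align}
\eps(\gamma P,\gamma Q) &= \eps(P,Q) && \text{for } \gamma \in \Gamma, \label{eq::inv}\\
\eps(P,Q) &= \eps(P,R) + \eps(R,Q) && \text{for $R$ between $P$ and $Q$,} \label{eq::add}\\
\eps(Q,P) &= \iota(\eps(P,Q)). \label{eq::twist}
\end{align}
In these expressions we allow a point of $\tS \setminus \tl$ to stand for its plaque.

Fix a $\Gamma$-orbit $O \subset \tS \setminus \tl$ and a number $D > \operatorname{diam} S$, so that every open disc of radius $D$ meets $O$.
Set
\begin{equation}
\label{eq::norm}
\norm{\eps} = \max \{ |\eps(x,y)| \ : \ x,y \in O, \ \mathrm{d}(x,y) \le 4D+1 \}.
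\end{equation}
There are finitely many such pairs $(x,y)$ modulo $\Gamma$, so this is a seminorm on $\Htwist$.

\begin{prop}
\label{prop::zigzag}
Let $P,Q,k$ be as in Notation \ref{nota::k}.
There are a function $n \colon \cC_{PQ} \to \mathbb{Z}_{\ge 0}$, a constant $C$ and a seminorm $N$ on $\Htwist$ such that
\begin{enumerate}
\item the function $n$ takes each value at most $C$ times;
\item $|\eps(P,R)| \le n(R) \norm{\eps} + N(\eps)$ for all $R \in \cC_{PQ}$ and all $\eps$;
\item $\ell_R \le C e^{-n(R)}$ for all $R \in \cC_{PQ}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (L2), the boundary of the completion of $S \setminus \lambda$ is covered by finitely many unit arcs and finitely many sides of spikes.
Lifting them gives finitely many pairs $(R_j,b_j)$, where $R_j$ is a plaque and $b_j \colon \mathbb{R} \to \tS$ is one of its sides at unit speed, with the following property.
For every plaque $R$ and every $x \in \partial R$ we can write
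\begin{equation}
\label{eq::model}
R = \gamma R_j, \qquad x = \gamma b_j(t), \qquad \gamma \in \Gamma, \quad t \ge 0,
\end{equation}
where either $t \le 1$, or $b_j([0,\infty))$ is a side of a spike of $R_j$.

For each integer $n \geq 0$, take the open disc of radius $D$ tangent to $b_j$ at $b_j(n)$, on the left of $b_j$ if $n$ is even and on the right if $n$ is odd.
Choose a point $x_{j,n} \in O$ in this disc.
Consecutive points are at most $4D+1$ apart and are separated by $b_j$.
By \eqref{eq::between}, \eqref{eq::add} and \eqref{eq::twist},
\[
\eps(x_{j,n},x_{j,n+1}) = \eps(x_{j,n},R_j) + \iota\big(\eps(x_{j,n+1},R_j)\big).
\]
The left side has norm at most $\norm{\eps}$, and $\iota$ preserves norms.
By induction,
\begin{equation}
\label{eq::chain}
|\eps(x_{j,n},R_j)| \le n \norm{\eps} + N_0(\eps), \qquad \text{where } N_0(\eps) = \max_j |\eps(x_{j,0},R_j)|.
\end{equation}

For each $R \in \cC_{PQ}$, choose an expression \eqref{eq::model} for the point $x = k \cap g_R^0$, and put $n = n(R) = \lfloor t \rfloor$.
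The points $y = \gamma x_{j,n}$ and $y' = \gamma x_{j,n+1}$ belong to the finite set $Y$ of points of $O$ within distance $2D+1$ of $k$.

(1) As $\Gamma$ acts freely, the triple $(j,n,y)$ determines $\gamma$, and hence $R$.
For given $n$, there are boundedly many choices of $j$ and of $y \in Y$.

(2) The leaf $g_R^0$ separates $y$ from $y'$, so it separates $P$ from one of them, say $y''$.
By \eqref{eq::between} and \eqref{eq::add}, we have $\eps(P,R) = \eps(P,y'') - \eps(R,y'')$.
By \eqref{eq::inv}, \eqref{eq::twist} and \eqref{eq::chain}, we have $|\eps(R,y'')| \le (n+1)\norm{\eps} + N_0(\eps)$.
So (2) holds with
\[
N(\eps) = \norm{\eps} + N_0(\eps) + \max_{z \in Y} |\eps(P,z)|.
\]

(3) Let $\ell$ be the length of $k$.
If $t \le 1$, it suffices that $\ell_R \le \ell$.
Otherwise, choose half-plane coordinates in which $\gamma b_j(s) = i e^{s-t}$.
Then $x = i$, and $R$ lies in the strip $|\operatorname{Re} z| \le c e^{-t}$, where $c$ is the largest width among the spikes in (L2).
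The point $z$ at which $k$ leaves $R$ has $\operatorname{Im} z \ge e^{-\ell}$.
If $\beta_R$ is the angle between $k$ and $g_R^0$, then
\[
\sinh \ell_R \, \sin \beta_R = \sinh \mathrm{d}(z,g_R^0) = \frac{|\operatorname{Re} z|}{\operatorname{Im} z} \le c e^{\ell} e^{-t}.
\]
This proves (3), since $\sin \beta_R$ is bounded away from $0$ by compactness.
\end{proof}

\section{Cataclysm deformations}

\subsection{Shearing maps}

Define the open neighborhood of $0$
\[
\mathcal{V}_\rho = \{ \eps \in \Htwist \ : \ \norm{\eps} < \nu \}.
\]
Let $P \ne Q$ be plaques, and let $E$ be an $\atheta$-valued function on the plaques between them.
For a finite subset $\cC = \{R_1 < \dots < R_m\}$ of $\cC_{PQ}$, put
\begin{equation}
\label{eq::Phi}
\Phi_\cC(E) = T_{g_P^1}^{-E(P)} \, a_{R_1} \cdots a_{R_m} \, T_{g_Q^0}^{E(Q)}, \qquad \text{where } a_R = T_{g_R^0}^{E(R)} \, T_{g_R^1}^{-E(R)}.
\end{equation}
For $E = \eps(P,\cdot)$ the first factor is trivial, and we recover the product $\varphi^\eps_\cC$ of \eqref{eq::product}.
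Limits in $\cC$ are taken over the finite subsets of $\cC_{PQ}$, directed by inclusion.

\begin{prop}
\label{prop::shift}
Let $\eps \in \mathcal{V}_\rho$ and $E = \eps(P,\cdot)$.
\begin{enumerate}
\item The limit $\varphi^\eps_{PQ} = \lim_\cC \Phi_\cC(E)$ exists and depends continuously on $\eps$.
\item For every constant $H \in \atheta$, we also have $\lim_\cC \Phi_\cC(E+H) = \varphi^\eps_{PQ}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (L1) and Fubini's theorem in polar coordinates, almost every ray from a given point of $P$ meets $\tl$ in a set of length zero.
As $Q$ is open, we can choose the segment $k$ so that $k \cap \tl$ has length zero.

(1) Lemma \ref{lem::stretch} and parts (2) and (3) of Proposition \ref{prop::zigzag} give
\[
\len{a_R} \le C e^{|E(R)|} \ell_R^\nu \le C e^{N(\eps)} e^{-(\nu - \norm{\eps}) n(R)}.
\]
By part (1) of that proposition, the right side is summable over $R$.
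Near any point of $\mathcal{V}_\rho$, it is even bounded by a summable family independent of $\eps$.
By Lemma \ref{lem::delete}, the products $a_{R_1} \cdots a_{R_m}$ form a Cauchy net, locally uniformly in $\eps$.
Each of them is continuous in $\eps$, and (1) follows.

(2) Put $R_0 = P$ and $R_{m+1} = Q$.
Since $T_g^{E(R)+H} = T_g^H T_g^{E(R)} = T_g^{E(R)} T_g^H$, we have the identity
\[
\Phi_\cC(E+H) = T_{g_P^1}^{-E(P)} \, c_0 \, a_{R_1} c_1 \cdots a_{R_m} c_m \, T_{g_Q^0}^{E(Q)}, \qquad c_i = T_{g_{R_i}^1}^{-H} \, T_{g_{R_{i+1}}^0}^{H},
\]
where the $a_R$ are still those of $E$.
By the choice of $k$, its subarc between the two leaves in $c_i$ has length $\sum_{R_i < R < R_{i+1}} \ell_R$.
Lemma \ref{lem::stretch} and the subadditivity of $s \mapsto s^\nu$ give
\[
\sum_{i=0}^m \len{c_i} \le C e^{|H|} \sum_{R \in \cC_{PQ} \setminus \cC} \ell_R^\nu .
\]
By Proposition \ref{prop::zigzag}, the right side is the tail of a convergent series.
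So it is bounded and tends to $0$.
By Lemma \ref{lem::delete}, deleting the factors $c_i$ does not change the limit.
\end{proof}

We set $\varphi^\eps_{PP} = \Id$.

\begin{prop}
\label{prop::cocycle}
For $\eps \in \mathcal{V}_\rho$, $\gamma \in \Gamma$ and arbitrary plaques $P,Q,R$,
\[
\varphi^\eps_{(\gamma P)(\gamma Q)} = \rho(\gamma) \varphi^\eps_{PQ} \rho(\gamma)^{-1}, \qquad
\varphi^\eps_{QP} = (\varphi^\eps_{PQ})^{-1}, \qquad
\varphi^\eps_{PQ} \, \varphi^\eps_{QR} = \varphi^\eps_{PR}.
\]
\end{prop}

\begin{proof}
The first relation holds for the finite products, by \eqref{eq::T} and \eqref{eq::inv}.

For the second, let $P \ne Q$, $E = \eps(P,\cdot)$ and $H = -\eps(P,Q)$.
Exchanging $P$ and $Q$ reverses the order of the plaques, exchanges the two sides $g^0$ and $g^1$ of each, and reverses their orientations.
For $M$ between $P$ and $Q$, equations \eqref{eq::T}, \eqref{eq::twist} and \eqref{eq::add} give
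\[
T_{\overline{g}}^{\eps(Q,M)} = T_g^{-\eps(M,Q)} = T_g^{E(M)+H}.
\]
The finite products defining $\varphi^\eps_{QP}$ are therefore exactly $\Phi_\cC(E+H)^{-1}$.
They converge to $(\varphi^\eps_{PQ})^{-1}$ by Proposition \ref{prop::shift}(2).

For the third, we first show that
\begin{equation}
\label{eq::split}
\varphi^\eps_{PQ} = \varphi^\eps_{PM} \, \varphi^\eps_{MQ} \qquad \text{if $M$ lies between $P$ and $Q$.}
\end{equation}
We may assume that $M \in \cC_{PQ}$ and that $\cC$ contains $M$.
Cutting $\Phi_\cC(E)$ in the middle of the factor $a_M$ writes it as the expression \eqref{eq::Phi} for the pair $(P,M)$ times the one for $(M,Q)$, both formed with the function $E$.
The first converges to $\varphi^\eps_{PM}$.
Between $M$ and $Q$ we have $E = \eps(M,\cdot) + \eps(P,M)$, so the second converges to $\varphi^\eps_{MQ}$ by Proposition \ref{prop::shift}(2).
This proves \eqref{eq::split}.

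For arbitrary $P,Q,R$, take $M$ as in Lemma \ref{lem::median}.
Then
\[
\varphi^\eps_{PQ} \, \varphi^\eps_{QR} = \varphi^\eps_{PM} \, \varphi^\eps_{MQ} \, \varphi^\eps_{QM} \, \varphi^\eps_{MR} = \varphi^\eps_{PM} \, \varphi^\eps_{MR} = \varphi^\eps_{PR}. \qedhere
\]
\end{proof}

\subsection{Cataclysms}

We can now prove Theorem \ref{thm::intro}.

\begin{theorem}
\label{thm::main}
Let $\rho \colon \Gamma \to G$ be $\theta$-Anosov, with $\nu$-H\"older boundary map, and let $\lambda$ be any geodesic lamination on $S$.
For every plaque $P$, the formula $\Lambda_P^\eps \rho(\gamma) = \varphi^\eps_{P(\gamma P)} \rho(\gamma)$ defines a continuous map
\[
\Lambda_P \colon \mathcal{V}_\rho = \{\norm{\eps}<\nu\} \to \Hom(\Gamma,G)
\]
with $\Lambda_P^0 \rho = \rho$.
For any other plaque $Q$, we have $\Lambda_P^\eps \rho = \varphi^\eps_{PQ} (\Lambda_Q^\eps \rho) (\varphi^\eps_{PQ})^{-1}$.
There is an open neighborhood $\mathcal{U}_\rho \subset \mathcal{V}_\rho$ of $0$, independent of $P$, such that $\Lambda_P^\eps \rho$ is $\theta$-Anosov for all $\eps \in \mathcal{U}_\rho$.
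\end{theorem}

\begin{proof}
By Proposition \ref{prop::cocycle}, for $\gamma,\delta \in \Gamma$,
\[
\varphi^\eps_{P(\gamma P)} \rho(\gamma) \, \varphi^\eps_{P(\delta P)} \rho(\delta)
= \varphi^\eps_{P(\gamma P)} \, \varphi^\eps_{(\gamma P)(\gamma\delta P)} \, \rho(\gamma\delta)
= \varphi^\eps_{P(\gamma\delta P)} \, \rho(\gamma\delta),
\]
so $\Lambda_P^\eps\rho$ is a homomorphism.
Likewise,
\[
\varphi^\eps_{PQ} \, \varphi^\eps_{Q(\gamma Q)} \rho(\gamma) \, \varphi^\eps_{QP}
= \varphi^\eps_{PQ} \, \varphi^\eps_{Q(\gamma Q)} \, \varphi^\eps_{(\gamma Q)(\gamma P)} \, \rho(\gamma)
= \varphi^\eps_{P(\gamma P)} \, \rho(\gamma),
\]
which is the conjugacy.
Continuity follows from Proposition \ref{prop::shift}(1), and all shearing maps are trivial for $\eps = 0$.
Finally, let $\mathcal{U}_\rho$ be the preimage under $\Lambda_P$ of the set of $\theta$-Anosov representations.
It contains $0$, and by (A2) it is open and independent of $P$.
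\end{proof}

\end{document}
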